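\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}

\title{A short construction of additive processes\\
in the sense of generalized convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borowiecka-Olszewska, Jasiulis-Go{\l}dyn, Misiewicz and Rosi\'nski proved
that a family of measures which is consistent for a generalized convolution
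generates a Markov process. We simplify the proof by decomposing only the left
factor of the convolution into point masses. One identity then gives the
Chapman--Kolmogorov equations and the process itself, under a weaker
hypothesis. One scaling estimate gives continuity in probability from both
sides, and one limit formula gives the stochastic integral processes.

\medskip\noindent
\emph{Keywords:} additive process; generalized convolution; L\'evy process;
stochastic integral; weakly stable distribution.
\end{abstract}

\section{Introduction}

Generalized convolutions go back to Kingman's random walks with spherical
symmetry \cite{King} and were axiomatized by Urbanik \cite{Urb}. Their weak
counterparts come from weakly stable distributions, see \cite{MOU,JM}. Nguyen
Van Thu \cite{Thu} studied the associated L\'evy processes as Markov processes
with transition probabilities of the form $\delta_x\star\lambda$.
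Borowiecka-Olszewska, Jasiulis-Go{\l}dyn, Misiewicz and Rosi\'nski \cite{BJMR}
extended this construction to time-inhomogeneous families and to associative
operations on arbitrary Polish spaces. Their main existence theorem is
\cite[Theorem 4.2]{BJMR}. It is specialized to generalized and weak
generalized convolutions, with continuity in probability, in
\cite[Theorem 4.4]{BJMR}, and applied to stochastic integrals in
\cite[Theorem 5.2]{BJMR}. Parallel theories for hypergroups and
Sturm--Liouville convolutions can be found in \cite{RV,SGY}.

We prove these three theorems in full, using none of the lemmas of
\cite{BJMR}. The proof of the existence theorem in \cite{BJMR} decomposes both
factors of a convolution into point masses, rearranges a triple integral, and
then appeals to the standard construction of Markov processes. We use only
\begin{equation}\label{left}
 \nu\star\lambda(A)=\int \delta_x\star\lambda(A)\,\nu(\dd x).
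\end{equation}
It says that applying the kernel $\delta_x\star\lambda$ to a measure is the
same as multiplying that measure by $\lambda$ on the right. The
Chapman--Kolmogorov equations are then the associative law, and so is the
consistency of the finite-dimensional distributions. Neither joint
measurability nor linearity in the right factor is needed.

The original argument for this step is already short, and the link between
associativity and transition kernels is not new. It is familiar for
hypergroups, and associativity together with linearity in the first variable
is used for monotone convolution in \cite{Ansh}; see also \cite{FHS}. The
larger changes concern the other two theorems. Right continuity is obtained in
\cite{BJMR} by integrating against the law of $X_s$, and left continuity is
described as similar. In the second case, however, that law varies with $s$,
so a further argument is needed. We treat both cases with one estimate, which
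is uniform in the starting point and uses no integral transform. For
stochastic integrals, an explicit sequence of convolution powers replaces the
L\'evy--Khintchine formula and the approximation by simple functions. We do
not address weak summation and the random measures of
\cite[Sections 6--9]{BJMR}.

Section~\ref{s2} recalls the two classes of convolutions and verifies
\eqref{left} for them. Section~\ref{s3} contains the main theorem, whose proof
does not depend on Section~\ref{s2}, and the result on continuity.
Section~\ref{s4} deals with stochastic integral processes.

We write $\PP(\E)$ for the Borel probability measures on a Polish space $\E$,
and $\to$ for weak convergence in $\PP(\E)$. The law of $X$ is $\LL(X)$. For
independent $X$ and $\theta$ with laws $\mu$ and $\lambda$ we put
$T_a\mu=\LL(aX)$ and $\mu\circ\lambda=\LL(\theta X)$. The letter $\K$ stands
for $\R$ or $\R_+=[0,\infty)$.

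\section{Generalized convolutions}\label{s2}

\subsection{Urbanik's convolutions}

Consider the following properties of an associative operation $\star$ on
$\PP(\K)$:
\begin{enumerate}
\item[(i)] $\nu\star\delta_0=\nu$;
\item[(ii)] the map $\nu\mapsto\nu\star\lambda$ preserves convex combinations;
\item[(iii)] $T_a(\nu\star\lambda)=T_a\nu\star T_a\lambda$ for $a\ge0$;
\item[(iv)] $\nu_n\to\nu$ and $\lambda_n\to\lambda$ imply
$\nu_n\star\lambda_n\to\nu\star\lambda$.
\end{enumerate}
A \emph{generalized convolution} $\diamond$, as defined in
\cite[Section 2.1]{BJMR}, is a commutative and associative operation on
$\PP(\R_+)$ satisfying (i)--(iv) and a limit axiom which we shall not use.
The next lemma is a one-variable form of the density argument in
\cite[Lemma 2.7]{BJMR}.

\begin{lemma}\label{kernel}
Under \textup{(ii)} and \textup{(iv)}, the function
$x\mapsto\delta_x\star\lambda(A)$ is measurable and \eqref{left} holds, for
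all $\nu,\lambda\in\PP(\K)$ and all Borel sets $A$.
\end{lemma}

\begin{proof}
For bounded continuous $g$, the functional $F(\nu)=\int g\,\dd(\nu\star\lambda)$
is bounded, affine and continuous. Hence $F(\nu)=\int F(\delta_x)\,\nu(\dd x)$
for finitely supported $\nu$ and, by density, for all $\nu$. The monotone class
theorem extends this equality, and the measurability of its integrand, to
$g=\mathbf 1_A$.
\end{proof}

\subsection{Weak convolutions}

A probability measure $\mu$ on a separable Banach space is \emph{weakly stable}
if each $T_a\mu*T_b\mu$, $a,b\in\R$, has the form $\mu\circ\lambda$. Let $\mu$
be weakly stable and nontrivial, so that in particular $\mu\ne\delta_0$. Take
$\K=\R_+$ if $\mu$ is symmetric and $\K=\R$ otherwise. It is proved in
\cite{MOU} that the map $J\lambda=\mu\circ\lambda$ is injective on $\PP(\K)$
and that its range is closed under $*$. These two facts make it possible to
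define the \emph{weak generalized convolution} on $\PP(\K)$ by
\[
 J(\nu\otimes_\mu\lambda)=J\nu*J\lambda .
\]

\begin{lemma}\label{weak}
The operation $\otimes_\mu$ is associative and satisfies \textup{(i)--(iv)}.
\end{lemma}

\begin{proof}
The map $J$ is injective, affine and continuous, commutes with $T_a$, and sends
$\delta_0$ to $\delta_0$. So associativity and (i)--(iii) are inherited from
$*$. In (iv), put $\eta_n=\nu_n\otimes_\mu\lambda_n$; then
$J\eta_n\to J(\nu\otimes_\mu\lambda)$. Choose $c>0$ with $\mu\{\|x\|>c\}>0$.
The inequality
\[
 \eta_n\{|\theta|>R\}\,\mu\{\|x\|>c\}\le J\eta_n\{\|x\|>cR\}
\]
shows that $(\eta_n)$ is tight (cf.\ \cite[Lemma 2]{MOU}). By continuity and
injectivity of $J$, its only limit point is $\nu\otimes_\mu\lambda$.
\end{proof}

\section{Additive and L\'evy processes}\label{s3}

\begin{definition}
A family $\{\lambda_{s,t}:0\le s<t\}\subset\PP(\E)$ is \emph{consistent} for an
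operation $\star$ if $\lambda_{s,t}\star\lambda_{t,u}=\lambda_{s,u}$ whenever
$s<t<u$. A \emph{$\star$-additive process} generated by this family is a Markov
process with transition probabilities
$P_{s,t}(x,\cdot)=\delta_x\star\lambda_{s,t}$.

For the convolutions of Section~\ref{s2}, a \emph{$\star$-L\'evy process} is
the special case $\lambda_{s,t}=\lambda^{\star(t-s)}$. Here the powers of an
infinitely divisible $\lambda$ are, as in \cite{Urb,JM}, a $\star$-semigroup
with $\lambda^{\star1}=\lambda$ and $\lambda^{\star r}\to\delta_0$ as
$r\downarrow0$.
\end{definition}

In \cite[Theorem 4.2]{BJMR} it is assumed that
$(x,y)\mapsto\delta_x\star\delta_y(A)$ is measurable and that
\begin{equation}\label{both}
 \nu\star\lambda(A)=\iint\delta_x\star\delta_y(A)\,\lambda(\dd y)\,\nu(\dd x).
\end{equation}
By the case $\nu=\delta_x$, the inner integral equals $\delta_x\star\lambda(A)$,
which is therefore measurable in $x$, and \eqref{left} holds. So that theorem
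is contained in the following one.

\begin{theorem}\label{main}
Let $\E$ be a Polish space and $\star$ an associative operation on $\PP(\E)$.
Suppose that $x\mapsto\delta_x\star\lambda(A)$ is measurable and \eqref{left}
holds, for all $\nu,\lambda\in\PP(\E)$ and all Borel sets $A$. Then, for any
consistent family $\{\lambda_{s,t}\}$, the kernels
$P_{s,t}(x,\cdot)=\delta_x\star\lambda_{s,t}$ satisfy the Chapman--Kolmogorov
equations. Moreover, for each $\mu_0\in\PP(\E)$ there is a process
$\{X_t:t\ge0\}$ with $\LL(X_0)=\mu_0$ and
\begin{equation}\label{markov}
 \Prob(X_t\in A\mid X_r,\ r\le s)=P_{s,t}(X_s,A)\quad\text{a.s.},
 \qquad 0\le s<t .
\end{equation}
\end{theorem}

\begin{proof}
Use \eqref{left} to define $\nu\star\lambda$ for every finite measure $\nu$.
This operation preserves the mass of $\nu$ and commutes with multiplication of
$\nu$ by nonnegative constants. So associativity gives, for all finite $\nu$,
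\begin{equation}\label{key}
 (\nu\star\lambda_{s,t})\star\lambda_{t,u}=\nu\star\lambda_{s,u},
 \qquad s<t<u .
\end{equation}
For $\nu=\delta_x$ the left side is $\int P_{s,t}(x,\dd y)P_{t,u}(y,\cdot)$ and
the right side is $P_{s,u}(x,\cdot)$. These are the Chapman--Kolmogorov
equations.

One may now quote the existence theorem for Markov processes, as in
\cite{BJMR}. Its usual proof (see \cite{Kal}) reduces to \eqref{key}, so we
include it. For $0=t_0<\dots<t_n$, the law
$\mu_0(\dd x_0)\prod_{k=1}^nP_{t_{k-1},t_k}(x_{k-1},\dd x_k)$ gives the box
$A_0\times\dots\times A_n$ the mass $\nu_n(\E)$, where
\[
 \nu_0=\mathbf 1_{A_0}\,\mu_0,\qquad
 \nu_k=\mathbf 1_{A_k}\,(\nu_{k-1}\star\lambda_{t_{k-1},t_k}).
\]
If $A_k=\E$ for some $k\ge1$, then $t_k$ can be deleted without changing this
mass: by \eqref{key} if $k<n$, and by preservation of mass if $k=n$. Thus the
laws form a projective family, and by Kolmogorov's extension theorem they are
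the finite-dimensional distributions of a process $X$.

Let $s=t_n<t$ and $C=\{X_{t_0}\in A_0,\dots,X_{t_n}\in A_n\}$. Then
$\nu_n=\Prob(C,\ X_s\in\cdot\,)$, and one more step of the recursion gives
\[
 \Prob(C,\ X_t\in A)=\nu_n\star\lambda_{s,t}(A)
 =\mathbf E\bigl[\mathbf 1_C\,P_{s,t}(X_s,A)\bigr].
\]
Such events $C$ form a $\pi$-system generating $\sigma(X_r:r\le s)$, and
\eqref{markov} follows.
\end{proof}

\begin{example}
Condition \eqref{left} is strictly weaker than \eqref{both}. Monotone
convolution on $\PP(\R)$ is defined by $F_{\nu\rhd\lambda}=F_\nu(F_\lambda)$,
where $1/F_\nu(z)=\int(z-x)^{-1}\nu(\dd x)$. It is associative, and
\eqref{left} follows from
$1/F_{\nu\rhd\lambda}(z)=\int(F_\lambda(z)-x)^{-1}\nu(\dd x)$. Since
$\delta_x\rhd\delta_y=\delta_{x+y}$, formula \eqref{both} would force $\rhd$ to
be the classical convolution. So Theorem~\ref{main} also produces the Markov
processes studied in \cite{FHS}.
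\end{example}

\begin{remark}
The extension step cannot be bypassed by some special feature of convolutions.
Even under \eqref{both}, the theorem implies that a Markov process exists for
every jointly measurable transition function $Q_{s,t}(x,\cdot)$ on a Polish
space $S$. To see this, let $\E$ be the disjoint union of $\R_+\times S$, the
set of intervals $[s,t]$ with $0\le s<t$, and a point $\partial$. Put
\[
 \delta_{(s,x)}\star\delta_{[s,t]}=\delta_t\times Q_{s,t}(x,\cdot),\qquad
 \delta_{[s,t]}\star\delta_{[t,u]}=\delta_{[s,u]},
\]
let all other products of point masses be $\delta_\partial$, and extend by
\eqref{both}. The only nontrivial case of associativity is the
Chapman--Kolmogorov equation for $Q$. The family $\lambda_{s,t}=\delta_{[s,t]}$
generates the space--time version of the required process.
\end{remark}

We turn to continuity in probability. The idea is to use (iii) to move an
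arbitrary starting point into $[-1,1]$.

\begin{lemma}\label{scale}
Let $\star$ satisfy \textup{(i)}, \textup{(iii)} and \textup{(iv)}, and let
$\varepsilon>0$. Then
\[
 w_\varepsilon(\lambda):=\sup_{x\in\K}\,
 \delta_x\star\lambda\bigl\{y:|y-x|>\varepsilon(1+|x|)\bigr\}
 \longrightarrow0\qquad\text{as }\lambda\to\delta_0 .
\]
\end{lemma}

\begin{proof}
Let $\lambda_n\to\delta_0$ and let $x_n\in\K$ be arbitrary. Put
$c_n=1/(1+|x_n|)$ and let $Y_n$ have law $\delta_{x_n}\star\lambda_n$. We must
show that $c_nY_n-c_nx_n\to0$ in probability. Passing to subsequences, we may
assume that $c_nx_n\to a\in\K$. Since $c_n\le1$, we have
$T_{c_n}\lambda_n\to\delta_0$, and therefore
\[
 \LL(c_nY_n)=\delta_{c_nx_n}\star T_{c_n}\lambda_n
 \to\delta_a\star\delta_0=\delta_a .\qedhere
\]
\end{proof}

\begin{theorem}\label{cont}
Let $\star$ be a generalized or a weak generalized convolution. Every
consistent family $\{\lambda_{s,t}\}$ generates a $\star$-additive process $X$
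with any prescribed initial law on $\K$, in particular with $X_0=0$. This
process is right continuous in probability at $s$ if
$\lambda_{s,t}\to\delta_0$ as $t\downarrow s$, and left continuous in
probability at $t$ if $\lambda_{s,t}\to\delta_0$ as $s\uparrow t$. In
particular, $\star$-L\'evy processes are continuous in probability.
\end{theorem}

\begin{proof}
Existence follows from Lemmas~\ref{kernel} and~\ref{weak} and
Theorem~\ref{main}. Let $0<\varepsilon\le1/2$. By \eqref{markov}, outside an
event of probability at most $w_\varepsilon(\lambda_{s,t})$ we have
$|X_t-X_s|\le\varepsilon(1+|X_s|)$, and then also $1+|X_s|\le2(1+|X_t|)$.
Hence, for $\eta>0$ and for either choice of $r\in\{s,t\}$,
\[
 \Prob(|X_t-X_s|>\eta)\le w_\varepsilon(\lambda_{s,t})
 +\Prob\bigl(2\varepsilon(1+|X_r|)>\eta\bigr).
\]
Fix $r$, let the other endpoint tend to $r$ and apply Lemma~\ref{scale}. Then
let $\varepsilon\to0$.
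\end{proof}

\begin{remark}
The factor $1+|x|$ in Lemma~\ref{scale} cannot be omitted. For the convolution
$\delta_x\star\delta_y=\delta_{(\sqrt x+\sqrt y)^2}$ the displacement
$2\sqrt{xy}+y$ is unbounded in $x$, however small $y>0$ is.
\end{remark}

\begin{remark}
For symmetric $\mu$, the result of $\otimes_\mu$ is sometimes taken to be a
symmetric measure on $\R$ instead of a measure on $\R_+$. Symmetrizing
\eqref{left} shows that Theorem~\ref{main} still applies. The sign is then
drawn afresh at each time, and the continuity statements refer to $|X|$.
\end{remark}

\section{Stochastic integral processes}\label{s4}

As in \cite[Section 5]{BJMR}, let $\diamond$ be a \emph{regular} generalized
convolution. By \cite{Urb}, this amounts to the existence of a bounded
continuous real function $\Omega$ with $\Omega(0)=1$ such that the transforms
$\Phi_\lambda(u)=\int\Omega(ux)\,\lambda(\dd x)$, $u\ge0$, have the following
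properties. They determine $\lambda$; they satisfy
$\Phi_{\nu\diamond\lambda}=\Phi_\nu\Phi_\lambda$; and they converge uniformly
on bounded intervals exactly when the measures converge weakly to a probability
measure, the limit being the transform of that measure.

Let $\lambda$ be $\diamond$-infinitely divisible, with $\Phi_\lambda=e^{-\psi}$,
and let $X$ be the corresponding $\diamond$-L\'evy process. In \cite{BJMR} the
exponent $\psi$ is written in L\'evy--Khintchine form. We use only that it is
real and continuous.

\begin{theorem}\label{int}
Let $f\colon\R_+\to\R_+$ be measurable and bounded on compact intervals. There
are $\diamond$-infinitely divisible measures $\lambda^f_{s,t}$, $0\le s<t$,
with
\begin{equation}\label{Psi}
 \Phi_{\lambda^f_{s,t}}(u)=\exp\Bigl\{-\int_s^t\psi(uf(r))\,\dd r\Bigr\}.
\end{equation}
They generate a $\diamond$-additive process $Y$, continuous in probability,
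with $Y_0=0$.
\end{theorem}

\begin{proof}
Let $\rho$ be the law of $f(U)$, where $U$ is uniform on $[s,t]$; it has compact
support. Choose $\lambda_n$ with $\lambda_n^{\diamond n}=\lambda$. Its transform
is a continuous real $n$th root of $e^{-\psi}$ equal to $1$ at $0$, so it is
$e^{-\psi/n}$. For $\tau>0$, the measure
$(\lambda_n\circ\rho)^{\diamond\lfloor n\tau\rfloor}$ therefore has the
transform
\begin{align*}
 \Bigl(\int e^{-\psi(ua)/n}\rho(\dd a)\Bigr)^{\lfloor n\tau\rfloor}
 &=\Bigl(1-\frac1n\int\psi(ua)\,\rho(\dd a)+O(n^{-2})\Bigr)^{\lfloor n\tau\rfloor}\\
 &\longrightarrow\exp\Bigl\{-\tau\int\psi(ua)\,\rho(\dd a)\Bigr\}.
\end{align*}
The convergence is uniform for bounded $u$, because $\psi$ is locally bounded.
So the limit is the transform of a probability measure. Taking $\tau=t-s$ gives
$\lambda^f_{s,t}$, and taking $\tau=(t-s)/k$ gives a $k$th root of it. By
\eqref{Psi} the family is consistent, and $\lambda^f_{s,t}\to\delta_0$ when one
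endpoint tends to the other. Now apply Theorem~\ref{cont}.
\end{proof}

Substituting the L\'evy--Khintchine form of $\psi$ in \eqref{Psi} gives the
function $\Psi(f,s,t,u)$ of \cite[Section 5]{BJMR}. Thus $Y$ is the process
denoted there by $Y_t=\diamond\int_0^tf(r)\,\dd X_r$, and Theorem~\ref{int}
contains \cite[Theorem 5.2]{BJMR}. The two additional integrability conditions
imposed there on $f$ are not needed.

\end{document}
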